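\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\E}{\operatorname{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{The Wiretapped Diamond-Relay Channel with Multi-Antenna Receivers, Unequal Links, and Arbitrary Wiretap Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a source that reaches a $J$-antenna destination through $M$ relays. The source-relay links have arbitrary capacities. An eavesdropper with $K$ antennas and an unknown fading channel listens to the relays. It also reads a set of source-relay links, which is only known to belong to a given family.

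We determine the secure degrees of freedom for all values of these parameters, as the value of an explicit linear program. Lee and Khisti solved the case of $J=K=1$, equal capacities, and a given number of wiretapped links, and found that knowing which links are wiretapped is of no use. We show that this remains true whenever $J=1$, but that with more destination antennas this knowledge can be worth a factor of $M$. The achievability part uses one scheme, based on nested spaces of polynomials in the channel gains. The converse holds for all codes. It combines a multi-scale projection inequality with a submodularity argument that treats all wiretap sets jointly.
\end{abstract}

\section{Introduction}
In the downlink of a cloud radio-access network, a central encoder drives several radio heads over links of finite capacity. The diamond-relay network \cite{Schein} is the basic model of this architecture. Both of its hops can be attacked: an eavesdropper may tap some of the wired links, and it may listen to the wireless transmission with an antenna array. We ask how fast a message can be sent under information-theoretic secrecy \cite{Wyner,CK} at high signal-to-noise ratio.

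For one-hop networks, Xie and Ulukus \cite{XU14} showed that the optimal secure degrees of freedom (d.o.f.) are attained by jamming signals that are aligned \cite{CJ,Motahari} at the legitimate receiver. The case without the eavesdropper's channel state information (CSI) was treated in \cite{XU13,MXU}, where the converse uses the aligned image sets bound of Davoodi and Jafar \cite{DJ}. Mukherjee and Ulukus \cite{MU} considered multiple antennas. When the eavesdropper has more antennas than the legitimate receiver, their matching converse is limited to linear schemes.

The diamond-relay network differs in that the source can correlate the relay inputs. With secure links and single antennas, Lee, Zhao, and Khisti \cite{LZK} found the secure d.o.f.\ without the eavesdropper's CSI for two relays with unequal links and for $M$ relays with equal links. Lee and Khisti \cite{LK} extended the latter result to an eavesdropper that also reads any $W$ links. Their achievability proof adds secure network coding \cite{CY} to the jamming schemes. Their converse reveals the wiretapped links to all terminals, which turns out to cost nothing.

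In this paper we remove three restrictions of \cite{LK} at once. The destination and the eavesdropper have any numbers of antennas, the link capacities are arbitrary, and the possible sets of wiretapped links form an arbitrary family. We find the secure d.o.f.\ exactly. The result extends to multi-antenna relays when their common number of antennas divides that of the destination.

Both parts of the proof need new arguments. For achievability, we let the relays send independent random symbols, and we use as the codeword symbol the linear function of them that the destination can compute. The difficulty is to align unequal amounts of relay noise at a multi-antenna receiver while keeping this function of full rank on every set of secure links. For the converse, revealing the wiretapped links no longer gives a tight bound. Moreover, a general code may let the eavesdropper decode different parts of the relay signals for different wiretap sets. We show that these parts generate a lattice on which the relevant entropies are submodular, and we extract from it one noise allocation that is valid for all wiretap sets.

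Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the results. Section~\ref{sec:ach} outlines the scheme, whose full analysis is in Appendix~\ref{app:ach}. Section~\ref{sec:conv} proves the converse, and Section~\ref{sec:concl} concludes. Multi-antenna relays are treated in Appendix~\ref{app:mimo}.

We write $[i:j]=\{i,\ldots,j\}$, $[M]=[1:M]$, $A^c=[M]\setminus A$, and $a^+=\max\{a,0\}$. For random variables, $S_A=(S_k:k\in A)$. For a vector of numbers, $x(A)=\sum_{k\in A}x_k$. Logarithms are to base 2, floors are taken entrywise, and the norm of a vector, array, or polynomial is its largest entry or coefficient in absolute value.

\section{Model}\label{sec:model}
The source is connected to relay $k\in[M]$ by a noiseless link of capacity $C_k$. At time $t$, relay $k$ transmits $X_k(t)\in\mathbb{R}$, subject to $\frac1n\sum_{t=1}^nX_k^2(t)\le P$. With $X(t)=(X_1(t),\ldots,X_M(t))^{\top}$, the destination and the eavesdropper receive
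\begin{align}
Y_1(t)=\bH(t)X(t)+Z_1(t)\in\mathbb{R}^J,\qquad Y_2(t)=\bG(t)X(t)+Z_2(t)\in\mathbb{R}^K,
\end{align}
where the noises are independent and standard Gaussian. We take $J,K\in[M]$ and put $L=M-K$.

The pairs $(\bH(t),\bG(t))$ are i.i.d.\ over time and have bounded support. The density of $\bH$ and the conditional density of $\bG$ given $\bH$ are bounded. These conditions are implied by those of \cite{LK}. Integrating first over the column of $\bG$ that multiplies the largest entry of $w$ shows that, for some constant $\kappa$,
\begin{align}
\Pr\{\|\bG w\|<1\mid\bH\}\le\kappa\|w\|^{-K}\quad\text{for all }w\in\mathbb{R}^M\setminus\{0\}.\label{eq:ball}
\end{align}
The source has no CSI. The relays and the destination know $\bH(t)$ causally, and the eavesdropper knows both matrices.

A $(2^{nR},n)$ code has a message $\Theta$ that is uniform on $[1:2^{nR}]$. The source maps $\Theta$ at random to discrete link messages $S_1^n,\ldots,S_M^n$ with $H(S_k^n)\le nC_k$. Relay $k$ generates $X_k(t)$ from $(S_k^n,X_k^{t-1},\bH^t)$, using randomness of its own. The destination estimates $\Theta$ from $(Y_1^n,\bH^n)$.

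Let $\cT$ be a nonempty family of subsets of $[M]$. A rate $R$ is achievable if there are codes whose error probability tends to zero and for which
\begin{align}
\lim_{n\to\infty}\tfrac1nI(\Theta;Y_2^n,S_T^n\mid\bH^n,\bG^n)=0\quad\text{for all }T\in\cT.
\end{align}
Let $C_s$ be the supremum of the achievable rates. Given link d.o.f.\ $\alpha_k=\lim_{P\to\infty}C_k/(\frac12\log P)$, the secure d.o.f.\ is $d_s=\lim_{P\to\infty}C_s/(\frac12\log P)$. The existence of this limit is part of our result.

\begin{rem}
If $W$ links are wiretapped at an \emph{unknown location}, $\cT$ consists of all sets of size $W$. If the location is \emph{known}, $\cT=\{T\}$. In both cases we write $N=M-W$ and assume $N\ge1$.
\end{rem}

\section{Main Result}\label{sec:main}
We first recall the result that we generalize.
\begin{theorem}[{\cite[Theorem 2]{LK}}]\label{thm:LK}
Let $J=K=1$ and $\alpha_k=\alpha$ for all $k$. Whether or not the location of the $W$ wiretapped links is known, $d_s=\min\{\alpha,\frac{M-1}{M}\}$ for $N=1$, and $d_s=\min\{N\alpha,\frac{N\alpha+M-1}{M+1},1\}$ for $N\ge2$.
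\end{theorem}

Our main theorem is the following.
\begin{theorem}\label{thm:main}
For all $M$, $J$, $K$, $\boldsymbol\alpha=(\alpha_1,\ldots,\alpha_M)$, and $\cT$, the secure d.o.f.\ equals $d^*(\boldsymbol\alpha;J,K)$, defined as the largest $d$ for which some $x\in[0,1]^M$ satisfies
\begin{align}
\sum_{k\in B}x_k&\ge d&&\text{for all }B\subseteq[M]\text{ with }|B|=J,\label{eq:a}\\
\sum_{k\notin T}\min\{x_k,\alpha_k\}&\ge d&&\text{for all }T\in\cT,\label{eq:b}\\
\sum_{k\notin T}\min\{x_k,\alpha_k\}+\sum_{k=1}^M(1-x_k)&\ge K+d&&\text{for all }T\in\cT.\label{eq:c}
\end{align}
\end{theorem}
Here $1-x_k$ is the d.o.f.\ of the private noise of relay $k$, which leaves it $\min\{x_k,\alpha_k\}$ d.o.f.\ for symbols from the source. Condition \eqref{eq:a} says that the aligned noise leaves $d$ d.o.f.\ free at the destination. Condition \eqref{eq:b} says that the secure links carry $d$ d.o.f. Condition \eqref{eq:c} says that the randomness not seen on the wiretapped links exceeds by $d$ what $K$ antennas can resolve. The pairs $(x,d)$ satisfying these conditions form a convex polyhedron, and $d^*$ is nonnegative and continuous in $\boldsymbol\alpha$.

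The restriction $J,K\le M$ loses nothing. The theorem gives $d_s=0$ for $K=M$, and hence for $K>M$. For $J>M$ the answer is that of $J=M$; see Remark~\ref{rem:J}.

For equal links the program can be solved in closed form.
\begin{cor}\label{cor:sym}
Let $\alpha_k=\alpha$ for all $k$, let $W$ links be wiretapped, and put $J'=\min\{J,N\}$. If the location is unknown,
\begin{align}
d_s=\min\Big\{J',\ N\alpha,\ \frac{J'(N\alpha+L)}{M+J'},\ \frac{J'L}{W+J'}\Big\}.\label{eq:unknown}
\end{align}
If the location is known,
\begin{align}
d_s=\min\Big\{J',\ N\alpha,\ \frac{J(N\alpha+L)}{M+J},\ \Delta\Big\},\label{eq:known}
\end{align}
where $\Delta=\frac{JL}{W+J}$ for $J\le W$, and $\Delta=\min\{L,\frac12(L+(J-W)\min\{\alpha,1\})\}$ for $J>W$.
\end{cor}
\begin{proof}
For an unknown location, convexity and symmetry allow us to take all $x_k$ equal to some $y\le1$. The conditions become $J'y\ge d$, $N\alpha\ge d$, and $Wy+N(y-\alpha)^+\le L-d$. Taking $y=d/J'$ gives \eqref{eq:unknown}.

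For a known location, we may take $x_k=y'$ on $T$ and $x_k=y$ on $T^c$. We may also assume $y'\le y$, since otherwise replacing all coordinates by their mean preserves the conditions. Condition \eqref{eq:c} reads $Wy'+N(y-\alpha)^+\le L-d$.

If $J\le W$, the best choice is $y'=d/J$ and $y=d/J'$. Then \eqref{eq:b} is $d\le N\alpha$, under which $(y-\alpha)^+=(d/J-\alpha)^+$. This gives \eqref{eq:known}.

If $J>W$, put $a=\min\{\alpha,1\}$. Raising $y$ to $a$ is free, so \eqref{eq:b} is $d\le Na$, while \eqref{eq:a} is $Wy'+(J-W)y\ge d$. The cheapest way to meet the latter is to raise $y'$ from $0$ to $a$, and then both variables from $a$ to $1$. For $d\le J$, the least value of $Wy'+N(y-\alpha)^+$ is therefore $\max\{0,\,d-(J-W)a,\,Md/J-N\alpha\}$. This again gives \eqref{eq:known}.
\end{proof}
For $J=K=1$, both formulas reduce to Theorem~\ref{thm:LK}. In general they differ. For $J=M$, $K=W=M-1$, and $\alpha=1$, the secure d.o.f.\ is $1$ if the location is known and $1/M$ if it is not. Such a gap requires more than one antenna at the destination, as the next corollary shows.
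\begin{cor}\label{cor:J1}
If $J=1$, then for all $K$, $\boldsymbol\alpha$, and $\cT$,
\begin{align}
d_s=\min_{T\in\cT}\min\Big\{1,\ \alpha(T^c),\ \min_{A\supseteq T}\frac{L+\alpha(A\setminus T)}{|A|+1}\Big\}.
\end{align}
In particular, $d_s$ equals the secure d.o.f.\ for the worst known $T\in\cT$.
\end{cor}
\begin{proof}
Condition \eqref{eq:a} says that $x_k\ge d$ for all $k$. Condition \eqref{eq:b} implies $\alpha(T^c)\ge d$, and this suffices for \eqref{eq:b} at $x_k=d$. Lowering $x_k$ preserves \eqref{eq:c}. So we may take $x_k=d\le1$, and then \eqref{eq:c} reads $\max_{A\supseteq T}\{|A|d-\alpha(A\setminus T)\}\le L-d$.
\end{proof}
For $M=2$, $K=1$, and $\cT=\{\emptyset\}$, this recovers \cite[Theorem 2]{LZK}.

Finally, the definition of $d^*$ makes sense for every real $K\in[0,M]$. This allows the following extension, in which $\bH$ and $\bG$ have $N_rM$ columns and the power constraint applies to each relay.
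\begin{theorem}\label{thm:mimo}
Suppose that every relay has $N_r$ antennas, that $J/N_r\in[M]$, and that $K\in[1:N_rM]$. Then $d_s=N_r\,d^*(\boldsymbol\alpha/N_r;J/N_r,K/N_r)$.
\end{theorem}

\section{Achievability}\label{sec:ach}
We describe the scheme informally here and prove everything in Appendix~\ref{app:ach}. Fix $x$, order the relays so that $x_1\le\cdots\le x_M$, and let $\gamma_k=\min\{x_k,\alpha_k\}$ and $b=x_1+\cdots+x_J$.

\subsection{Signaling}
The destination inverts the first $J$ columns of $\bH$. Up to noise, its $j$th antenna then observes $X_j+\sum_{k>J}z_{jk}X_k$, where the $z_{jk}$ are functions of $\bH$. Each relay transmits the value of a polynomial $\xi_k$ in the $z_{jk}$ with integer coefficients. As in the signal alignment scheme of Niesen and Whiting \cite{NW}, the destination can decode the polynomials $\xi_j+\sum_{k>J}z_{jk}\xi_k$. All later processing is linear algebra on coefficients and does not depend on the value of $\bH$. This is why the source needs no CSI.

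\subsection{Noise alignment}
We construct a space $\cQ_k$ of polynomials of relative dimension $x_k$ for each relay. Relay $k$ puts its private noise in the annihilator of $\cQ_k$, and it uses a further $\gamma_k$ dimensions for its link symbols $S_k$. The spaces satisfy $z_{jk}\cQ_j\subseteq\cQ_k$ for $j\le J<k$. Consequently, testing the $j$th decoded polynomial against $\cQ_j$ removes the noise of all relays. The destination obtains a linear function $V$ of $S_1,\ldots,S_M$ with at most $b$ d.o.f. This extends blind cooperative jamming \cite{XU13} to unequal noise levels.

Subject to the inclusions, the spaces are chosen generically. As a result, $V$ depends on the symbols of any set $B$ of links with rank $\min\{b,\gamma(B)\}$.

\subsection{Secrecy}
We use a wiretap code with $V$ as its input. The freedom left in $S_1,\ldots,S_M$ once $V$ is fixed serves both as the common noise of \cite{LZK} and as the fictitious messages of \cite{LK}. Given $S_T$, the relay signals contain $\gamma(T^c)+\sum_k(1-x_k)$ d.o.f.\ of randomness, of which the eavesdropper resolves at most $K$. We show that its remaining uncertainty about $V$ is at least
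\begin{align}
\min\Big\{b,\ \gamma(T^c),\ \gamma(T^c)+\sum_k(1-x_k)-K\Big\}\label{eq:three}
\end{align}
d.o.f. These three terms give \eqref{eq:a}--\eqref{eq:c}.

\section{Converse}\label{sec:conv}
Secrecy against $T$ implies secrecy against its subsets. We therefore assume that $\cT$ is closed under taking subsets, so that $\emptyset\in\cT$.

Fix $P\ge4$, an achievable rate $R$, and a code with $n$ large. All entropies are conditioned on $(\bH^n,\bG^n)$. We drop the superscript $n$ and write $S=S_{[M]}$. Constants, including those in $O(\cdot)$, depend only on $M$, $J$, $K$, and the fading law, and $\kappa$ may change from line to line. We write $a\lesssim b$ for $a\le b+O(n\log\log P)$.

\subsection{Quantization and scales}
Let $\bar X=\lfloor X\rfloor$, $\bar Y_1(t)=\lfloor\bH(t)\bar X(t)\rfloor$, and $\bar Y_2(t)=\lfloor\bG(t)\bar X(t)\rfloor$. The entries of $Y_i-\bar Y_i$ have bounded second moments. Hence $H(\bar Y_2|Y_2)=O(n)$ and $I(\Theta;Y_1|\bar Y_1)\le h(Y_1-\bar Y_1)-h(Z_1)=O(n)$. Fano's inequality and the secrecy condition now give
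\begin{align}
H(\Theta|\bar Y_1)\lesssim0,\qquad nR\lesssim H(\Theta|\bar Y_2,S_A)\quad\text{for all }A\in\cT.\label{eq:fano}
\end{align}

Let $\ell_t$ be the least positive integer with $\|\bar X(t)\|\le2^{\ell_t-1}$. A \emph{profile} is a possibly random integer vector $u=(u_1,\ldots,u_n)$ with $0\le u_t\le\ell_t$. We write $|u|=\sum_tu_t$. By the power constraint and Jensen's inequality,
\begin{align}
\E|\ell|\le\Lambda:=n\big(\tfrac12\log P+\kappa_0\big)
\end{align}
for a constant $\kappa_0$. The entropy bound for nonnegative integer variables of given mean shows that every profile has entropy at most $n\log(e(1+\Lambda/n))\lesssim0$.

Let $X_k[u]=(\lfloor\bar X_k(t)/2^{u_t}\rfloor)_{t\le n}$ and $X[u]=(X_k[u])_{k\in[M]}$. Thus $X[u]$ is the input with its lowest $u_t$ bits removed at time $t$. It confines $\bar X(t)$ to a cube of side $2^{u_t}$, so
\begin{align}
H(\bar Y_1|X[u],u)\lesssim J\E|u|,\qquad H(\bar Y_2|X[u],u)\lesssim K\E|u|.\label{eq:cube}
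\end{align}

\subsection{A projection inequality}
The next lemma finds a profile above which the eavesdropper essentially learns the inputs, and below which its antennas are saturated. The collision estimate in its proof is the one behind aligned image sets \cite{DJ} and Kaufman's proof \cite{Kaufman} of Marstrand's projection theorem; see \cite{Orponen} for an entropy version of the latter. Here the scale is allowed to depend on the time and on the input.
\begin{lem}\label{lem:proj}
For every $A\in\cT$ there is a profile $v_A$, determined by $(\bar X,S_A,\bH^n)$, such that
\begin{align}
H(X[v_A]\mid S_A,\ell,v_A)+K\E|v_A|\lesssim H(\bar Y_2\mid S_A,\ell).\label{eq:proj}
\end{align}
\end{lem}
\begin{proof}
Fix the values of $(S_A,\ell,\bH^n)$, and let $\mu$ be the conditional law of $\bar X$. Under this conditioning, $\bar X,\bG(1),\ldots,\bG(n)$ are independent. There are $\nu=\prod_t(\ell_t+1)$ deterministic profiles. For such a profile $u$ and an integer array $y$, put $\mu_u(y)=\mu\{w:\|w[u]-y\|\le1\}$.

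Take $w,w'$ in the support of $\mu$, and let $u_t\ge0$ be the least integer with $\|w(t)-w'(t)\|\le2^{u_t}$. Then $u$ is a profile and $\|w[u]-w'[u]\|\le1$. By \eqref{eq:ball}, the inputs $w$ and $w'$ give the same $\bar Y_2$ with probability at most $\kappa^n2^{-K|u|}$. Let $\omega(w,\bG^n)$ be the $\mu$-measure of the set of inputs that give the same output as $w$. Grouping these inputs according to $u$ gives
\begin{align}
\E\,\omega(w,\bG^n)\le\kappa^n\sum_u2^{-K|u|}\mu_u(w[u])\le\kappa^n\nu\,2^{-K|v|}\mu_v(w[v]),
\end{align}
where $v=v(w)$ is the lexicographically first profile that maximizes the summand. Put $v_A=v(\bar X)$. By Jensen's inequality, the entropy of $\bar Y_2$ under our conditioning is
\begin{align}
-\E\log\omega(\bar X,\bG^n)\ge K\E|v_A|-\E\log\mu_{v_A}(X[v_A])-\log\nu-O(n).
\end{align}
The numbers $\mu_u(y)/(3^{Mn}\nu)$ form a probability distribution on the pairs $(u,y)$. Nonnegativity of relative entropy gives
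\begin{align}
-\E\log\mu_{v_A}(X[v_A])\ge H(v_A,X[v_A])-\log\nu-O(n).
\end{align}
It remains to average over the conditioning and to note that $\E\log\nu\le n\log(1+\Lambda/n)\lesssim0$.
\end{proof}

Let $\Omega=(\ell,(v_A)_{A\in\cT})$. \emph{From now on, all entropies are also conditioned on $\Omega$.} Since $H(\Omega)\lesssim0$, the relations \eqref{eq:fano}, \eqref{eq:cube}, and \eqref{eq:proj} remain valid.

\subsection{Submodular bounds}
Let $\cD$ be the lattice generated by the zero profile and the $v_A$ under the entrywise minimum $\wedge$ and maximum $\vee$. It is finite, and its elements are functions of $\Omega$. For $u\in\cD$, let $\sigma(u)=\E|u|/\Lambda\in[0,1]$ and
\begin{align}
p_k(u)&=\sigma(u)-\tfrac1\Lambda H(\bar X_k\mid X_k[u]),\\
c_k(u)&=\tfrac1\Lambda I(S_k;\bar X_k\mid X_k[u]),\\
q_k(u)&=p_k(u)+c_k(u)=\sigma(u)-\tfrac1\Lambda H(\bar X_k\mid X_k[u],S_k).
\end{align}
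For these functions a set subscript denotes a sum, as in $q_B=\sum_{k\in B}q_k$, and we write $p=p_{[M]}$. Put $\tilde\alpha_k=nC_k/\Lambda$. We need three facts.
\begin{itemize}
\item The functions $p_k,c_k,q_k$ vanish at $0$ and are nondecreasing. Indeed, for $u\le v$, the sequence $X_k[v]$ is a function of $X_k[u]$, and it leaves at most $2^{|v|-|u|}$ possibilities for $X_k[u]$.
\item We have $q_k\le1$ and $c_k\le\min\{\tilde\alpha_k,1\}$.
\item The function $\sigma$ is modular, and $p_k$ and $q_k$ are submodular on $\cD$. Indeed, $X_k[u]$ and $X_k[v]$ each determine $X_k[u\vee v]$, and together they determine $X_k[u\wedge v]$. So $H(X_k[u])$ and $H(X_k[u]\mid S_k)$ are submodular in $u$.
\end{itemize}
For $A\subseteq[M]$, define
\begin{align}
\phi_A(u)=L(1-\sigma(u))+p(u)+c_A(u),\qquad f(A)=\min_{u\in\cD}\phi_A(u).
\end{align}
The next lemma is an instance of a standard principle of Topkis \cite{Topkis}.
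\begin{lem}\label{lem:f}
The function $f$ is submodular, $0\le f\le L$, and $f(A\cup\{k\})-f(A)\le\min\{\tilde\alpha_k,1\}$. Each $\phi_A$ is submodular and has a minimizer $u$ with $p(u)\le f(\emptyset)$.
\end{lem}
\begin{proof}
The bounds follow from $\phi_A\ge0$, $\phi_A(0)=L$, and the bound on $c_k$. Next,
\begin{align}
\phi_A(u)+\phi_{A'}(v)\ge\phi_{A\cup A'}(u\wedge v)+\phi_{A\cap A'}(u\vee v).\label{eq:joint}
\end{align}
This is checked one relay at a time. For $k\in A\cap A'$, use the submodularity of $q_k$. For the other relays, use the submodularity of $p_k$ and the monotonicity of $c_k$. Inequality \eqref{eq:joint} gives both submodularity claims. If $u$ minimizes $\phi_A$ and $v$ minimizes $\phi_\emptyset$, then \eqref{eq:joint} shows that $u\wedge v$ minimizes $\phi_A$. Moreover, $p(u\wedge v)\le p(v)\le f(\emptyset)$.
\end{proof}

The following lemma contains all that we use about the code. Its proof refines the trade-off between the rate and $H(X_k|S_k)$ found in \cite{LZK}.
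\begin{lem}\label{lem:key}
There is a number $d$ with $nR\lesssim\Lambda d$ such that, for all $A\in\cT$, $u\in\cD$, and $|B|=J$,
\begin{align}
d&\le\phi_A(u)-f(A)+q_B(u),\label{eq:I1}\\
d&\le f([M])-f(A).\label{eq:I2}
\end{align}
\end{lem}
\begin{proof}
Let $v=v_A$, and suppose first that $u\le v$. By \eqref{eq:fano},
\begin{align}
nR\lesssim H(X[u]\mid\bar Y_2,S_A)+H(\Theta\mid X[u],S_A).\label{eq:split}
\end{align}
The first term satisfies
\begin{align}
H(X[u]\mid\bar Y_2,S_A)&=H(X[u]\mid S_A)+H(\bar Y_2\mid X[u],S_A)-H(\bar Y_2\mid S_A)\\
&\overset{(a)}{\lesssim}H(X[u]\mid X[v],S_A)-K\E(|v|-|u|)\\
&\le\sum_{k\in A}H(X_k[u]\mid X_k[v],S_k)+\sum_{k\notin A}H(X_k[u]\mid X_k[v])-K\E(|v|-|u|)\\
&\overset{(b)}{=}\Lambda\big(\phi_A(u)-\phi_A(v)\big),\label{eq:first}
\end{align}
where $(a)$ uses \eqref{eq:cube} and \eqref{eq:proj}, and $(b)$ uses the definitions of $p_k$ and $q_k$ and $L=M-K$.

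We turn to the second term. Without the conditioning on $\Omega$, the relays randomize independently, so $I(\bar X_k;\Theta,S,\bar X_{\{k\}^c}\mid S_k)=0$. Conditioning on $\Omega$ raises this quantity by at most $H(\Omega)$. Further conditioning on $X_k[u]$, which is then a function of $\bar X_k$, does not raise it. By the chain rule, for every $E\subseteq[M]$,
\begin{align}
\sum_{k\in E}H(\bar X_k\mid X_k[u],S_k)\lesssim H(\bar X_E\mid X[u],S,\Theta,\bar X_{E^c}).\label{eq:indep}
\end{align}
Using \eqref{eq:fano}, and then \eqref{eq:indep} with $E=[M]$, we get
\begin{align}
H(\Theta\mid X[u],S_A)&\lesssim I(\Theta;\bar X\mid X[u],S_A)\\
&\le H(\bar X\mid X[u],S_A)-H(\bar X\mid X[u],S,\Theta)\lesssim\Lambda\,c_{A^c}(u).\label{eq:cut1}
\end{align}

Let $\bH_B$ be the square submatrix of $\bH$ with columns in $B$. Given $\bar Y_1(t)$ and $\bar X_{B^c}(t)$, the vector $\bar X_B(t)$ lies in a cube of side $O(1/|\det\bH_B(t)|)$. The variable $\log|\det\bH_B|$ is integrable, since $\bH$ has bounded density and support. Hence $H(\bar X_B\mid\bar Y_1,\bar X_{B^c})=O(n)$. Together with \eqref{eq:fano}, \eqref{eq:cube}, and \eqref{eq:indep}, this gives
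\begin{align}
H(\Theta\mid X[u],S_A)&\lesssim H(\bar Y_1\mid X[u])-H(\bar Y_1\mid X[u],S,\Theta,\bar X_{B^c})\\
&\lesssim J\E|u|-\sum_{k\in B}H(\bar X_k\mid X_k[u],S_k)=\Lambda\,q_B(u).\label{eq:cut2}
\end{align}

Combining \eqref{eq:split}, \eqref{eq:first}, \eqref{eq:cut1}, and \eqref{eq:cut2}, we obtain
\begin{align}
d\le\phi_A(u)-\phi_A(v)+\min\{q_B(u),c_{A^c}(u)\}\quad\text{for }u\le v,
\end{align}
where $\Lambda d=nR-\kappa n\log\log P$. For a general $u\in\cD$, apply this to $u\wedge v$. Submodularity gives
\begin{align}
\phi_A(u\wedge v)-\phi_A(v)\le\phi_A(u)-\phi_A(u\vee v)\le\phi_A(u)-f(A),
\end{align}
and $q_B$ and $c_{A^c}$ are nondecreasing. This proves \eqref{eq:I1} and $d\le\phi_{[M]}(u)-f(A)$. Minimizing the latter over $u$ gives \eqref{eq:I2}.
\end{proof}

\begin{rem}\label{rem:J}
The number of destination antennas enters only through \eqref{eq:cut2}. For $B=[M]$, that bound follows from \eqref{eq:cut1} because $c_k\le q_k$. So the converse for $J=M$ also holds for $J>M$.
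\end{rem}

\subsection{One noise allocation for all wiretap sets}
We now construct $x$ by progressive filling, in the manner of Fujishige's lexicographically optimal base \cite{Fujishige}, but imposing constraints only on the sets in $\cT$.
\begin{lem}\label{lem:fill}
Some $x\in[0,1]^M$ satisfies \eqref{eq:a}--\eqref{eq:c} with $\tilde{\boldsymbol\alpha}$ in place of $\boldsymbol\alpha$ and with $d$ as in Lemma~\ref{lem:key}.
\end{lem}
\begin{proof}
For $x\in[0,1]^M$, put
\begin{align}
\psi(A)=\sum_{k=1}^M(x_k-\tilde\alpha_k)^++\sum_{k\in A}\min\{x_k,\tilde\alpha_k\}.
\end{align}
Condition \eqref{eq:b} reads $\psi([M])-\psi(T)\ge d$, and condition \eqref{eq:c} reads $\psi(T)\le L-d$. Call $x$ \emph{admissible} if $\psi(A)\le f(A)$ for all $A\in\cT$, and call $A\in\cT$ \emph{tight} if equality holds. The zero vector is admissible. Every admissible $x$ satisfies \eqref{eq:c}, since \eqref{eq:I2} gives $f(T)\le f([M])-d\le L-d$.

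Suppose that the all-ones vector $\mathbf1$ is admissible. Then \eqref{eq:I1}, applied at a minimizer of $\phi_\emptyset$, gives $d\le J$. Also, \eqref{eq:I2} and Lemma~\ref{lem:f} give $d\le\sum_{k\notin T}\min\{\tilde\alpha_k,1\}$. So $x=\mathbf1$ works. From now on, assume that $\mathbf1$ is not admissible.

\emph{Construction.} Let $\tau_1<1$ be the largest number for which $\tau_1\mathbf1$ is admissible, and let $A_1$ be a tight set at that point. Freeze the coordinates in
\begin{align}
F_1=A_1\cup\{k:\tilde\alpha_k\le\tau_1\}
\end{align}
at the value $\tau_1$. In step $i\ge2$, raise all coordinates outside $F_{i-1}$ together, until the first level $\tau_i\ge\tau_{i-1}$ at which one of the following holds.
\begin{itemize}
\item[(I)] Some $k\notin F_{i-1}$ has $\min\{\tilde\alpha_k,1\}=\tau_i$. Put $E_i=\{k\}$.
\item[(II)] Some $A_i\in\cT$ with $A_i\not\subseteq F_{i-1}$ is tight. Put $E_i=A_i\setminus F_{i-1}$.
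\end{itemize}
Pick one such event, freeze $E_i$ at $\tau_i$, and put $F_i=F_{i-1}\cup E_i$. Stop when $F_i=[M]$.

Coordinates outside $F_1$ never exceed $\tilde\alpha_k$, so the first sum in $\psi$ does not change after step 1. Hence $x$ stays admissible, each $A_i$ stays tight, and $\psi(F_i)=x(F_i)$. Below, $x$ and $\psi$ refer to the final vector.

\emph{Proof of \eqref{eq:b}.} By Lemma~\ref{lem:f},
\begin{align}
f(F_1)\le f(A_1)+\tilde\alpha(F_1\setminus A_1)=\psi(F_1)=\tau_1|F_1|.\label{eq:step1}
\end{align}
For $i\ge2$ we claim that
\begin{align}
f(F_i)-f(F_{i-1})\le\tau_i|E_i|.\label{eq:stepi}
\end{align}
In case (I) this is part of Lemma~\ref{lem:f}. In case (II), we have $A_i\cap F_{i-1}\in\cT$. Submodularity, tightness, and admissibility then give
\begin{align*}
f(F_i)-f(F_{i-1})\le f(A_i)-f(A_i\cap F_{i-1})\le\psi(A_i)-\psi(A_i\cap F_{i-1})=\tau_i|E_i|.
\end{align*}
Therefore $f(F_i)\le x(F_i)$ for all $i$. In particular, $\psi([M])-\psi(T)\ge f([M])-f(T)\ge d$.

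\emph{Proof of \eqref{eq:a}.} Let $i$ be the first step with $|F_i|\ge J$. Suppose that $i=1$, so that the $J$ smallest coordinates of $x$ sum to $J\tau_1$. Let $u$ minimize $\phi_{A_1}$. By \eqref{eq:step1},
\begin{align}
q_{F_1}(u)\le p(u)+c_{A_1}(u)+\tilde\alpha(F_1\setminus A_1)\le f(A_1)+\tilde\alpha(F_1\setminus A_1)=\tau_1|F_1|.
\end{align}
So some $B\subseteq F_1$ of size $J$ has $q_B(u)\le J\tau_1$. Then \eqref{eq:I1} with $A=A_1$ gives $d\le J\tau_1$.

Suppose that $i\ge2$. Write $F=F_{i-1}$ and $j=J-|F|$, so that the $J$ smallest coordinates of $x$ sum to $x(F)+j\tau_i$. Let $A=\emptyset$ in case (I) and $A=E_i$ in case (II). In both cases $A\in\cT$ and $A\cap F=\emptyset$. By Lemma~\ref{lem:f}, $\phi_{F\cup A}$ has a minimizer $u$ with $p(u)\le f(\emptyset)$.

We have $c_{E_i}(u)\le\tau_i|E_i|$. In case (I), this is the bound on $c_k$. In case (II), it follows from \eqref{eq:stepi}, because $c_{E_i}(u)=f(F_i)-\phi_F(u)\le f(F_i)-f(F)$. Choose $B'\subseteq E_i$ of size $j$ with $c_{B'}(u)\le j\tau_i$. Applying \eqref{eq:I1} with $B=F\cup B'$ gives
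\begin{align}
d&\le\phi_A(u)-f(A)+p(u)+c_F(u)+c_{B'}(u)\\
&\le f(F\cup A)-f(A)+f(\emptyset)+j\tau_i\\
&\le f(F)+j\tau_i\le x(F)+j\tau_i,
\end{align}
where the third inequality is the submodularity of $f$. This proves \eqref{eq:a}.
\end{proof}

By Lemmas~\ref{lem:key} and~\ref{lem:fill},
\begin{align}
C_s\le\big(\tfrac12\log P+\kappa_0\big)\,d^*(\tilde{\boldsymbol\alpha};J,K)+O(\log\log P).
\end{align}
As $P\to\infty$, we have $\tilde\alpha_k=C_k/(\frac12\log P+\kappa_0)\to\alpha_k$. Since $d^*$ is continuous, the converse part of Theorem~\ref{thm:main} follows. \hfill$\blacksquare$

\section{Conclusion}\label{sec:concl}
We determined the secure d.o.f.\ of the wiretapped diamond-relay channel for arbitrary receive antenna numbers, link capacities, and wiretap families. A single allocation of private noise to the relays is optimal, so nothing is gained by alternating among schemes tailored to different wiretap sets. Knowledge of the wiretapped links does not improve the worst case for a single-antenna destination, but it can do so substantially for a multi-antenna one. Our results do not cover relays whose antenna numbers are unequal or do not divide $J$, and we leave that case open.

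\appendices
\section{Proof of the Achievability Part of Theorem~\ref{thm:main}}\label{app:ach}
We use two known results. The first is the compound wiretap coding theorem \cite{LKPS}, applied to the memoryless channel created by symbol-wise relaying, as in \cite[Theorem 4]{LK}.
\begin{lem}\label{lem:wt}
Let $(V,S_1,\ldots,S_M)$ have finite alphabets and be independent of the channel, with $S_k$ taking at most $2^{C_k}$ values. Let relay $k$ draw $X_k$ from a law $p(x_k|s_k,\bH)$ with $|X_k|\le\sqrt P$. Then
\begin{align}
C_s\ge\min_{T\in\cT}H(V\mid Y_2,S_T,\bH,\bG)-H(V\mid Y_1,\bH).
\end{align}
\end{lem}
The second is due to Kleinbock and Margulis \cite{KM}. If $1,f_1,\ldots,f_s$ are linearly independent real analytic functions on a domain, then for almost every $z$ and every $\delta>0$, the inequality $|a_0+\sum_ia_if_i(z)|<\|a\|^{-s-\delta}$ has finitely many integer solutions $a$. Taking $\delta=1$ and discarding the zeros of integer polynomials gives the following form.
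\begin{lem}\label{lem:KM}
Fix $m'\ge2$ distinct monomials in real variables $z$, one of which is $1$. For almost every $z$ there is $\kappa(z)>0$ such that $|\xi(z)|\ge\kappa(z)\|\xi\|^{-m'}$ for every nonzero integer combination $\xi$ of these monomials.
\end{lem}

Fix $0<d<d^*$; there is nothing to prove if $d^*=0$. By continuity, there are distinct rationals $x_k\in(0,1)$ and rationals $0\le\gamma_k\le\min\{x_k,\alpha_k\}$ for which \eqref{eq:three} exceeds $d$ for all $T\in\cT$. We relabel the relays so that $x_1<\cdots<x_M$, and we put $b=x_1+\cdots+x_J$.

Take indeterminates $z_0$ and $z_{jk}$, where $j\in[1:J]$ and $k\in[J+1:M]$. A \emph{box space} $\cW$ consists of all rational polynomials whose degree in each indeterminate is at most a given bound. Let $\cW^+$ be obtained by raising the bound for every $z_{jk}$ by one. The next lemma is proved at the end of this appendix.
\begin{lem}\label{lem:alg}
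For every $\epsilon\in(0,\frac12)$ there are a box space $\cW$ of dimension $m\ge1/\epsilon$ with $m':=\dim\cW^+\le(1+\epsilon)m$, subspaces $\cQ_k\subseteq\cW$ of dimension $x_km$, and linear surjections $\Pi_k:\cQ_k\to\mathbb{Q}^{\gamma_km}$, with the following properties.
\begin{enumerate}
\item For $\lambda=(\lambda_1,\ldots,\lambda_J)\in\cQ_1\times\cdots\times\cQ_J$ and $k>J$, the polynomial $\lambda_k:=\sum_{j=1}^Jz_{jk}\lambda_j$ lies in $\cQ_k$.
\item For every $B\subseteq[M]$, the map $\lambda\mapsto(\Pi_k\lambda_k)_{k\in B}$ has rank at least $m\min\{b,(1-\epsilon)\gamma(B)\}$.
\end{enumerate}
\end{lem}

\subsection{The scheme}
For polynomials $w$ and $\xi$, let $\langle w,\xi\rangle$ be the coefficient in $w\xi$ of the top monomial of $\cW$, that is, the one whose exponents all equal their bounds. This pairing is nondegenerate on $\cW$.

Let $Q=\lfloor P^{1/(2m'+4)}\rfloor$. Let $S_k\in[0:Q-1]^{\gamma_km}$ and $U_k\in[0:Q-1]^{(1-x_k)m}$ be independent and uniform. The source sends $S_k$ to relay $k$, and $U_k$ is the private noise of that relay. Since $m<m'+2$, the link constraints hold for large $P$.

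There is an injective linear map $(S_k,U_k)\mapsto\xi_k\in\cW$ such that
\begin{align}
\langle w,\xi_k\rangle=S_k^{\top}\Pi_kw\quad\text{for all }w\in\cQ_k.\label{eq:pair}
\end{align}
To obtain it, extend the functional on the right to $\cW$, linearly in $S_k$, and add the element of the annihilator of $\cQ_k$ with coordinates $U_k$. We multiply all $\xi_k$ by one fixed positive integer to make their coefficients integers. This only scales \eqref{eq:pair} by a known factor, which we suppress. Let
\begin{align}
V=\Big(\sum_{k=1}^MS_k^{\top}\Pi_k\lambda_k\Big)_\lambda,
\end{align}
where $\lambda$ runs over a basis of $\cQ_1\times\cdots\times\cQ_J$. This is a function of $S$ alone.

The relays evaluate their polynomials at $(z_{jk})=\bH_{[1:J]}^{-1}\bH_{[J+1:M]}$, which has an absolutely continuous law. By Fubini's theorem, we can fix a real value of $z_0$ so that, for almost every $\bH$, the conclusion of Lemma~\ref{lem:KM} holds for the monomials of $\cW^+$. Choose $\beta=\beta(\bH)>0$, independent of $P$, such that $|\xi_k(z)|\le\beta Q$ for all $k$ and all symbols. Relay $k$ transmits
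\begin{align}
X_k=\eta\,\xi_k(z),\qquad\eta=\frac{\sqrt P}{\beta Q}\ge\frac{Q^{m'+1}}{\beta}.
\end{align}
Thus $|X_k|\le\sqrt P$. Below, the positive constants $\kappa_1,\kappa_2,\ldots$ may depend on $\bH$ and on the construction, but not on $P$.

\subsection{Reliability}
The $j$th entry of $\bH_{[1:J]}^{-1}Y_1$ is $\eta\,y_j(z)$ plus Gaussian noise whose variance does not depend on $P$, where
\begin{align}
y_j=\xi_j+\sum_{k>J}z_{jk}\xi_k\in\cW^+.
\end{align}
This polynomial has integer coefficients of size $O(Q)$. By Lemma~\ref{lem:KM}, distinct candidates for $y_j$ give points at distance at least $\kappa_1\eta Q^{-m'}\ge\kappa_2Q$. So for almost every $\bH$, the destination finds all $y_j$ with error probability tending to zero as $P\to\infty$. By property 1 and \eqref{eq:pair},
\begin{align}
\sum_{j=1}^J\langle\lambda_j,y_j\rangle=\sum_{k=1}^M\langle\lambda_k,\xi_k\rangle=\sum_{k=1}^MS_k^{\top}\Pi_k\lambda_k.
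\end{align}
Hence the $y_j$ determine $V$. Dominated convergence and Fano's inequality give
\begin{align}
H(V\mid Y_1,\bH)=o(\log P).\label{eq:rel}
\end{align}

\subsection{Secrecy}
Fix $T\in\cT$. All entropies here are conditioned on $(\bH,\bG)$. Let $\zeta=(S_{T^c},U_{[M]})$. This vector has
\begin{align}
a=m\Big(\gamma(T^c)+\sum_k(1-x_k)\Big)\le Mm
\end{align}
entries. Given $S_T$, the variable $V$ is an affine function of $\zeta$. By property 2, its linear part has rank $\rho\ge m\min\{b,(1-\epsilon)\gamma(T^c)\}$. Since $Y_2$ has $K$ entries of power $O(P)$,
\begin{align}
H(\zeta\mid Y_2,S_T)\ge a\log Q-\tfrac K2\log P-O(1).\label{eq:low}
\end{align}

We next bound the equivocation of $\zeta$ when $V$ is also given. Fix a value of $\bH$ for which the conclusion of Lemma~\ref{lem:KM} holds. Let $\mathcal K$ be the set of integer vectors $\delta$ with $\|\delta\|<Q$ in the kernel of the linear part above. This kernel has dimension $a-\rho$. Let $X(\delta)\in\mathbb{R}^M$ be the change in the channel input caused by adding $\delta$ to $\zeta$. It is linear in $\delta$, and $\|X(\delta)\|\le2\sqrt P$ on $\mathcal K$.

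Two values of $\zeta$ that are consistent with the same $(\lfloor\bG X\rfloor,S_T,V)$ differ by some $\delta\in\mathcal K$ with $\|\bG X(\delta)\|<1$. Also, $H(\lfloor\bG X\rfloor\mid Y_2)=O(1)$. By Jensen's inequality and \eqref{eq:ball}, for our fixed $\bH$,
\begin{align}
H(\zeta\mid Y_2,S_T,V)\le\log\sum_{\delta\in\mathcal K}\min\{1,\kappa\|X(\delta)\|^{-K}\}+O(1).\label{eq:sum}
\end{align}

A nonzero integer vector $\delta$ changes some $\xi_k$ by a nonzero integer polynomial of norm $O(\|\delta\|)$. So Lemma~\ref{lem:KM} gives $\|X(\delta)\|\ge\kappa_3(Q/\|\delta\|)^{m'}$. Applying this to differences, we see that for $y\ge1$ the points $\delta\in\mathcal K$ with $\|X(\delta)\|\le y$ are at mutual distance at least $\kappa_4Qy^{-1/m'}$. They lie in a ball of radius $Q$ in a space of dimension $a-\rho$. By a volume comparison, there are at most $\kappa_5y^{(a-\rho)/m'}$ of them. Splitting the sum in \eqref{eq:sum} into $O(\log P)$ dyadic ranges of $\|X(\delta)\|$, we obtain
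\begin{align}
H(\zeta\mid Y_2,S_T,V)\le\Big(\frac{a-\rho}{m'}-K\Big)^+\tfrac12\log P+o(\log P).\label{eq:up}
\end{align}
The left side is at most $a\log Q$ for every $\bH$. By the reverse Fatou lemma, \eqref{eq:up} also holds after averaging over $\bH$.

Since $V$ is a function of $(\zeta,S_T)$, we have $H(V\mid Y_2,S_T)=H(\zeta\mid Y_2,S_T)-H(\zeta\mid Y_2,S_T,V)$. Using \eqref{eq:low}, \eqref{eq:up}, and $m\le m'\le m'+2\le(1+3\epsilon)m$, we find
\begin{align}
\liminf_{P\to\infty}\frac{H(V\mid Y_2,S_T)}{\frac12\log P}&\ge\frac a{m'+2}-K-\Big(\frac{a-\rho}{m'}-K\Big)^+\\
&\ge\min\Big\{\frac am-K,\ \frac\rho m\Big\}-3M\epsilon\ \ge\ d-4M\epsilon.
\end{align}
This holds for every $T\in\cT$. By \eqref{eq:rel} and Lemma~\ref{lem:wt}, a secure d.o.f.\ of $d-4M\epsilon$ is achievable. Letting $\epsilon\to0$ and $d\to d^*$ completes the proof. \hfill$\blacksquare$

\subsection*{Proof of Lemma~\ref{lem:alg}}
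We begin with a genericity statement. Let $\mathcal R\subseteq\mathbb{Q}[z]$ be a subspace of finite dimension $e$, and let $\mathcal E\subseteq\mathbb{Q}[z]^g$ be a subspace of finite dimension. Then
\begin{align}
\dim\Phi\mathcal E\ge\min\{\dim\mathcal E,\ g'e\}\label{eq:gen}
\end{align}
for all $\Phi\in\mathcal R^{g'\times g}$ outside the zero set of a nonzero polynomial in the coefficients of $\Phi$.

To see this, pass to a subspace so that $\dim\mathcal E\le g'e$, and extend scalars to $\mathbb{C}$. Let $w\in\mathcal E$ be nonzero. Multiplication by a nonzero entry of $w$ is injective on $\mathcal R$, so $\Phi w=0$ imposes at least $e$ independent linear conditions on each of the $g'$ rows of $\Phi$. The projective space of $\mathcal E$ has dimension less than $g'e$. Hence the matrices that annihilate some nonzero $w$ lie in a proper subvariety. So some maximal minor of $\Phi|_{\mathcal E}$ is a nonzero polynomial, which proves the statement. In particular, a rational $\Phi$ can satisfy finitely many conditions of the form \eqref{eq:gen} at once.

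\emph{The spaces.} For an integer $D\ge2$, put $D_k=D^{(k-J)^+}$, $\nu_k=J(k-J)^+$, and $\theta=(1-1/D)^{\nu_M}$. Take $D$ so large that $\theta\ge1-\epsilon$, $(1+1/D)^{\nu_M}\le1+\epsilon$, and $x_{k-1}\le\theta x_k$ for all $k\ge2$. Take an integer $m\ge1/\epsilon$ for which
\begin{align}
g_k=x_km/D_k^{\nu_k},\qquad g'_k=\gamma_km/D_k^{\nu_k},\qquad g_0=m/D_M^{\nu_M}
\end{align}
are all integers. Let $\cW$ be the box space with degree less than $g_0$ in $z_0$ and less than $D_M$ in each $z_{jk}$. Then $\dim\cW=m$ and $\dim\cW^+\le(1+\epsilon)m$.

Let $\mathcal R_k(s)$ be the space of rational polynomials in the $\nu_k$ indeterminates $z_{ji}$ with $i\le k$, of degree less than $s$ in each. For $k\le J$, this space is $\mathbb{Q}$. Put $\cW_k=\mathcal R_k(D_k)^{g_k}$, which has dimension $x_km$. Let $\Pi_k$ keep the first $g'_k$ components of an element of $\cW_k$. Its image has dimension $\gamma_km$.

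\emph{The embeddings.} We construct matrices $\Phi_k$ that map $\cW_{k-1}$ injectively into $\cW_k$. For $2\le k\le J$, let $\Phi_k$ append zeros. For $w=(w_1,\ldots,w_J)\in\cW_1\times\cdots\times\cW_J$, we will also define $w_k\in\cW_k$ for $k>J$, linearly in $w$. Let $\mathcal N_B=\{w:\Pi_iw_i=0\text{ for all }i\in B\}$. For $B\subseteq[1:J]$, we have $\dim\mathcal N_B=m(b-\gamma(B))$.

Let $k>J$, and suppose that $\Phi_2,\ldots,\Phi_{k-1}$ and $w_1,\ldots,w_{k-1}$ have been defined. Put
\begin{align}
\tilde w_k=\sum_{j=1}^Jz_{jk}\,\Phi_{k-1}\cdots\Phi_{j+1}w_j,\qquad w_k=\Phi_k\tilde w_k,
\end{align}
where $\Phi_k$ is a $g_k\times g_{k-1}$ matrix with entries in $\mathcal R_k(D_k-D_{k-1})$. The degree bounds show that $\Phi_k\cW_{k-1}\subseteq\cW_k$ and $w_k\in\cW_k$. The map $w\mapsto\tilde w_k$ is injective, because the earlier embeddings are injective and $z_{1k},\ldots,z_{Jk}$ do not occur in $\cW_{k-1}$.

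The space of entries has dimension at least $\theta D_k^{\nu_k}$. By \eqref{eq:gen}, we can therefore choose $\Phi_k$ with two properties. First, it is injective on $\cW_{k-1}$, since $x_{k-1}m\le\theta x_km$. Second, for every $B\subseteq[1:k-1]$, its first $g'_k$ rows have rank at least $\min\{\dim\mathcal N_B,\theta\gamma_km\}$ on $\{\tilde w_k:w\in\mathcal N_B\}$. The second property gives
\begin{align}
\dim\mathcal N_{B\cup\{k\}}\le(\dim\mathcal N_B-\theta\gamma_km)^+.
\end{align}
By induction, $\dim\mathcal N_B\le m(b-\theta\gamma(B))^+$ for all $B\subseteq[M]$.

Finally, the row vector $\Phi_{M+1}=(1,z_0,\ldots,z_0^{g_M-1})$ maps $\cW_M$ injectively into $\cW$. Put $\iota_k=\Phi_{M+1}\cdots\Phi_{k+1}$ and $\cQ_k=\iota_k\cW_k$, and transfer $\Pi_k$ to $\cQ_k$ through $\iota_k$. Each $\Phi_i$ commutes with multiplication by $z_{jk}$, so $\iota_kw_k=\sum_jz_{jk}\iota_jw_j$ for $k>J$. This is property 1. The bound on $\dim\mathcal N_B$ is property 2. \hfill$\blacksquare$

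\section{Proof of Theorem~\ref{thm:mimo}}\label{app:mimo}
For achievability, regard relay $k$ as $N_r$ single-antenna relays, each with link capacity $C_k/N_r$ and power $P/N_r$. Replace each $T$ by the set of all antennas of its members. Let $(x,d)$ satisfy \eqref{eq:a}--\eqref{eq:c} for the parameters $(\boldsymbol\alpha/N_r;J/N_r,K/N_r)$. Assigning $x_k$ to every antenna of relay $k$ satisfies the conditions of the enlarged network with $N_rd$ in place of $d$. Theorem~\ref{thm:main} now applies.

For the converse, repeat Section~\ref{sec:conv} with $\bar X_k(t)\in\mathbb{Z}^{N_r}$. Relations \eqref{eq:fano}--\eqref{eq:proj} hold as before, since they concern only the full input vector. Keep the definition of $\sigma$, and divide the entropies and the mutual information in $p_k,c_k,q_k$ by $N_r\Lambda$ instead of $\Lambda$. For $u\le v$, the sequence $X_k[v]$ leaves at most $2^{N_r(|v|-|u|)}$ possibilities for $X_k[u]$. So the three facts about these functions hold with $\tilde\alpha_k=nC_k/(N_r\Lambda)$.

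Take $L=M-K/N_r$, and let $B$ range over the sets of $J/N_r$ relays, so that $\bH_B$ is again square. Then \eqref{eq:first}, \eqref{eq:cut1}, and \eqref{eq:cut2} hold with $N_r\Lambda$ in place of $\Lambda$. Thus Lemma~\ref{lem:key} holds with $nR\lesssim N_r\Lambda d$. Lemmas~\ref{lem:f} and~\ref{lem:fill} do not require $L$ to be an integer, and they give $d\le d^*(\tilde{\boldsymbol\alpha};J/N_r,K/N_r)$. Letting $P\to\infty$ finishes the proof. \hfill$\blacksquare$

\end{document}
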